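\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\failure}{\textsc{failure}}

\begin{document}

\title{An Optimal Approximation Algorithm for Fault-Tolerant $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{$\alpha$-fault-tolerant $k$-center} problem, $k$ distinct points of
a metric space are chosen as centers. The goal is to minimize the largest
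distance from a point to its nearest surviving center after any $\alpha$ centers
fail. In 1996, Khuller, Pless and Sussmann obtained factor~$3$ for every
$\alpha$, and the best possible factor~$2$ for $\alpha \le 2$.
We give a deterministic $2$-approximation for every~$\alpha$, which settles the
approximability of the problem. The number~$\alpha$ is part of the input, and may
even vary from point to point. The algorithm rounds a linear program by opening
centers on credit and charging them to the fractional solution only later.
When the points have weights within a factor $\rho$ of each other, the same
algorithm has factor $1+\rho$. If some points may require no service, this is
best possible for every $\rho \le \sqrt2$. With arbitrary weights, we show that it
is NP-hard to beat $1+\sqrt2$, although weights alone and fault tolerance alone
both allow factor~$2$.
\end{abstract}

\section{Introduction}

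An instance of the \emph{$k$-center} problem is a finite metric space $(V,d)$ and
an integer $k$. One must pick $k$ points, called \emph{centers}, so that the
point farthest from the centers is as close to them as possible. The
approximability of this problem is known exactly: factor~$2$ is
attainable~\cite{Gonzalez85,HochbaumS85}, and any smaller factor would imply
$\PP=\NP$~\cite{HsuN79}.

When centers model servers or emergency stations, some of them may be out of
service. To survive $\alpha$ failures, a point needs $\alpha+1$ centers nearby.
Write $d_j(v,S)$ for the distance from $v$ to the $j$-th nearest element of~$S$.
The \emph{$\alpha$-fault-tolerant $k$-center} problem asks for a set
$S\subseteq V$ of size $k$ that minimizes
\[
  \max_{v\in V}\ d_{\alpha+1}(v,S).
\]

The first results concern a variant in which the maximum ranges only over
$V\setminus S$, so that a point hosting a center needs no service, even when its
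center fails. Krumke~\cite{Krumke95} achieved factor~$4$ for this variant.
Chaudhuri, Garg and Ravi~\cite{ChaudhuriGR98} and Khuller, Pless and
Sussmann~\cite{KhullerPS00} then reached the optimal factor~$2$. The latter paper
also studies the standard version displayed above, under the name
\emph{all-neighbor} $k$-center. It proves factor~$3$ for every $\alpha$, and
factor~$2$ for $\alpha\le 2$. Kumar and Raichel~\cite{KumarR13} later found a
simple algorithm with factor $3$ when $\alpha+1$ divides $k$, and $4$ otherwise.
As far as we know, the gap between $2$ and $3$ has remained open for every
$\alpha\ge3$.\footnote{The abstract of a technical report~\cite{ChaudhuriGR96}
that preceded~\cite{ChaudhuriGR98} announces optimal factors for three versions
of the problem; we have not seen its definitions. Later
accounts~\cite{FernandesPP16,KumarR13} credit these authors with the variant that
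exempts the centers, and list only factor~$3$ for the standard version with
$\alpha\ge3$.}

Both ends of the gap were plausible answers. If several centers may share a
location, then factor~$2$ is easy: choose a maximal set of points at pairwise
distance greater than twice the optimum, and put $\alpha+1$ centers on each. With
distinct centers, all but one of them must be moved to nearby points. This
resembles the \emph{$k$-supplier} problem, where centers cannot be placed on the
clients and where $3$ is the optimal factor~\cite{HochbaumS86}. Factor~$3$ is
also attainable for the fault-tolerant $k$-supplier, even if each client has its
own requirement~\cite{ChakrabartyCS23}.

The standard version underlies the work on fault tolerance with capacities.
Chechik and Peleg~\cite{ChechikP15} introduced that model and obtained factor~$9$
for uniform capacities. Fernandes, de Paula and Pedrosa~\cite{FernandesPP16}
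lowered this to~$6$, and obtained factor~$10$ for arbitrary capacities and
fixed~$\alpha$. Our problem is the case of theirs in which every capacity is at
least~$|V|$. Thus the optimal factor in their model was unknown even when the
capacities never bind.

\subsection{Our contributions and techniques}

We work with individual requirements. An instance of the \emph{fault-tolerant
$k$-center} consists of a metric space $(V,d)$, an integer $k\le|V|$, and a
\emph{requirement} $\ell_v\in\{0,\dots,k\}$ for each $v$ in $V$. Points with
positive requirement are called \emph{clients}, and we assume that there is at
least one. The cost of a set $S$ of $k$ centers is the maximum of
$d_{\ell_v}(v,S)$ over all clients~$v$. The $\alpha$-fault-tolerant $k$-center is
the case in which $\ell_v=\alpha+1$ for all~$v$. In the \emph{weighted} problem,
each client has a weight $w_v>0$, and the cost is the maximum of
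$w_v\,d_{\ell_v}(v,S)$. The \emph{spread} $\rho$ is the ratio between the largest
and the smallest weight of a client.

Our main result is a $2$-approximation for the fault-tolerant $k$-center. It
comes from a new way of rounding the natural linear program (LP). The usual
rounding step opens a center and at once removes one unit of fractional opening
from its vicinity. We separate these two actions. A client that lacks centers is
opened \emph{on credit}, with nothing removed, and it pays only when it has
enough centers around it. Two facts make this work. First, the LP constraint of
such a client always keeps a full unit of opening next to it, so the debt can be
paid however the LP is re-solved in the meantime. Second, suppose that every
client still lacking centers is already open. Then there are as many unpaid
centers as LP constraints, and at an extreme point this forces a full unit of
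opening to gather around some unused location.

Several ingredients come from earlier work. Opening a center on a client that
lacks service is the basic step of~\cite{HochbaumS85,KhullerPS00}. Moving
fractional opening over short distances is central to the algorithms of Cygan
et~al.~\cite{CyganHK12} and An et~al.~\cite{AnBCGMS15}. Fernandes
et~al.~\cite{FernandesPP16} open some centers before solving an LP, although
theirs are charged to the budget from the start. Re-solving the LP and discarding
constraints is the method of iterated rounding and
relaxation~\cite{Jain01,SinghL15}, and matching fractional variables to
constraints is in the spirit of Lenstra, Shmoys and Tardos~\cite{LenstraST90}.
What we add is the deferred payment, and its use in the extreme-point argument.

\subsection{Obtained approximations and paper organization}

Section~\ref{sec:prel} reduces the problem to a covering question on a graph.
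Section~\ref{sec:main} solves that question and derives the $2$-approximation.
In Section~\ref{sec:weighted}, we obtain factor $1+\rho$ for the weighted
problem. Section~\ref{sec:supplier} shows that factor~$3$ for the $k$-supplier
can be beaten whenever the clients have distinct facility locations close to
them.

Section~\ref{sec:complex} contains the lower bounds. Factor~$2$ is optimal for
every~$\alpha$. Factor $1+\rho$ is optimal for every $\rho\le\sqrt2$, already for
requirements in $\{0,3\}$. The weighted $\alpha$-fault-tolerant $k$-center has no
factor below $1+\sqrt2$ for any $\alpha\ge2$, in contrast with Plesn\'{\i}k's
$2$-approximation for $\alpha=0$~\cite{Plesnik87}.
Table~\ref{tab:summary} collects the bounds. We do not determine the optimal
factor for $\rho>\sqrt2$, and we do not improve the factors for instances in
which capacities bind.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
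\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Weights} & \textbf{Requirements} & \textbf{Previous} &
\textbf{This paper} & \textbf{Lower bound}\\
\hline
none & $\alpha+1$, with $\alpha\ge3$ & $3$~\cite{KhullerPS00} & $2$ & $2$\\
none & individual & $3$~\cite{ChakrabartyCS23} & $2$ & $2$\\
spread $\rho\le\sqrt2$ & individual & -- & $1+\rho$ & $1+\rho$ (new)\\
arbitrary & $\alpha+1$, with $\alpha\ge2$ & $3$~\cite{KhullerPS00} & -- &
$1+\sqrt2$ (new)\\
\hline
\end{tabular}
\caption{\label{tab:summary}Approximation factors for the fault-tolerant
$k$-center. The lower bounds assume $\PP\ne\NP$.}
\end{table}

\section{Preliminaries}
\label{sec:prel}

For an undirected graph $G=(V,E)$, let $N(v)$ be the \emph{closed} neighborhood
of a vertex~$v$, so that $v\in N(v)$. For $U\subseteq V$, let
$N(U)=\bigcup_{u\in U}N(u)$, and let $N^2(v)=N(N(v))$. For a vector $y$ indexed
by~$V$, we write $y(U)=\sum_{u\in U}y_u$.

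All our approximations follow from one algorithm for the following problem.

\begin{definition}
A \emph{covering instance} $(G,B,\ell,k)$ consists of an undirected graph
$G=(V,E)$, a rational $k\ge0$, and, for each $v$ in $V$, an integer $\ell_v\ge0$
and a set $B_v$ with $v\in B_v\subseteq N(v)$. We call $B_v$ the \emph{ball}
of~$v$, and $R_v=N(B_v)$ the \emph{reach} of~$v$.
A set $S\subseteq V$ with $|S|\le k$ is an \emph{exact solution} if
$|S\cap B_v|\ge\ell_v$ for every~$v$. It is a \emph{relaxed solution} if
$|S\cap R_v|\ge\ell_v$ for every~$v$.
\end{definition}

Note that $v\in B_v\subseteq R_v$. Since $G$ is undirected, we also have
\begin{equation}\label{eq:reach}
  u\in R_v \quad\Longleftrightarrow\quad N(u)\cap B_v\ne\emptyset .
\end{equation}
For the main result only the case $B_v=N(v)$ and $R_v=N^2(v)$ is needed. Smaller
balls appear in Sections~\ref{sec:weighted} and~\ref{sec:supplier}.

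\subsection{Reduction to covering instances}
\label{sec:reduction}

We apply the threshold technique of Hochbaum and Shmoys~\cite{HochbaumS86}. Given
an instance of the fault-tolerant $k$-center and a number $\tau\ge0$, join two
points by an edge when their distance is at most~$\tau$, and let $B_v=N(v)$. If
$\tau$ equals the optimum value $\OPT$, then an optimal set of centers is an
exact solution of this covering instance. For any~$\tau$, every point of $R_v$ is
within distance $2\tau$ of~$v$. Hence a relaxed solution, padded with arbitrary
points to size~$k$, has cost at most~$2\tau$.

The value $\OPT$ is one of the at most $|V|^2$ distances, so we can try all of
them and keep the best solution found. To obtain a $2$-approximation, it
therefore suffices to compute a relaxed solution in polynomial time whenever an
exact solution exists.

\section{Fault-tolerant $k$-center}
\label{sec:main}

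Throughout this section, we fix a covering instance $(G,B,\ell,k)$.

\subsection{An initial LP formulation}

Let $y_u$ be the extent to which a center is opened at~$u$. The natural
relaxation is
\begin{equation}\label{eq:lp}
\begin{array}{rl@{\qquad}l}
\min & y(V) & \\
\text{s.t.} & y(B_v)\ge\ell_v & \forall\; v\in V\\
            & 0\le y_u\le1 & \forall\; u\in V.
\end{array}
\end{equation}
If an exact solution exists, then its characteristic vector is feasible and has
value at most~$k$.

Suppose that $u$ is not yet a center and $y(N(u))\ge1$. We may open $u$ and
remove one unit of $y$ from~$N(u)$. By~\eqref{eq:reach}, every vertex whose ball
loses some opening gains a center in its reach, so no vertex is harmed. In
particular, any vertex that still lacks centers can be opened in this way,
provided it is not open already. The process may stall when all such vertices are
open. At that point we could open a neighbor of such a vertex $v$ and pay for it
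with the opening in $B_v$. However, the new center might be three edges away from
another vertex that relied on that opening. This is where factor~$3$ comes from.

\subsection{Opening centers on credit}

A \emph{state} is a pair $(A,P)$ of disjoint subsets of~$V$. The vertices of $A$
are the \emph{paid} centers, those of $P$ are the \emph{pending} centers, and
$S=A\cup P$ is the set of all centers. A vertex $v$ is \emph{satisfied} if
$|S\cap R_v|\ge\ell_v$. It is \emph{active} if it is pending or unsatisfied. To
each state we associate the following program, denoted by $\LP(A,P)$:
\[
\begin{array}{rl@{\qquad}l}
\min & y(V) & \\
\text{s.t.} & y(B_v)\ge\ell_v-|A\cap R_v| & \forall\; v \text{ active}\\
            & y_u=0 & \forall\; u\in A\\
            & 0\le y_u\le1 & \forall\; u\in V.
\end{array}
\]
Pending centers count when we decide whether a vertex is satisfied. They do not
count in the right-hand sides of the program, and their variables remain free.
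Program $\LP(\emptyset,\emptyset)$ is~\eqref{eq:lp} without the trivial
constraints of the vertices with $\ell_v=0$.

\begin{definition}\label{def:valid}
A state $(A,P)$ is \emph{valid} if
\begin{enumerate}[(a)]
  \item every vertex in $A$ is satisfied;
  \item $|S\cap R_v|\le\ell_v$ for every $v$ in $P$; and
  \item $\LP(A,P)$ has a feasible solution $y$ with $y(V)\le k-|A|$.
\end{enumerate}
\end{definition}

Condition~(b) says that no pending center has more centers in its reach than it
requires. The first operation creates a pending center.

\begin{lemma}\label{lem:credit}
Let $(A,P)$ be a valid state in which no vertex of $P$ is satisfied, and let
$u\notin S$ be unsatisfied. Then $(A,P\cup\{u\})$ is valid.
\end{lemma}

\begin{proof}
Adding a center keeps satisfied vertices satisfied, so (a) holds. Before the
change, each $v$ in $P\cup\{u\}$ has at most $\ell_v-1$ centers in its reach. It
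gains at most one, so (b) holds. Vertex $u$ was active already, so no vertex
becomes active. As $A$ is unchanged, every constraint of the new program is a
constraint of the old one, and (c) holds.
\end{proof}

The other two operations pay for a center. Both rely on the next lemma.

\begin{lemma}\label{lem:pay}
Let $(A,P)$ be a state, and let $y$ be feasible for $\LP(A,P)$ with
$y(V)\le k-|A|$. If $u\notin A$ and $y(N(u))\ge1$, then the state
$(A\cup\{u\},P\setminus\{u\})$ fulfills condition~(c).
\end{lemma}

\begin{proof}
Since $y_u\le1\le y(N(u))$, we can lower the entries of $y$ in $N(u)$ by a total
of exactly one, keeping them non-negative and lowering $y_u$ to zero. Let $y'$ be
the result. It vanishes on $A\cup\{u\}$, and $y'(V)\le k-|A|-1$.

Let $v$ be active in the new state. The set of centers has not shrunk and the set
of pending centers has not grown, so $v$ was active in the old state, and $y$
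satisfies its old constraint. If $u\in R_v$, then the right-hand side of this
constraint drops by one, while the left-hand side drops by at most one. If
$u\notin R_v$, then $N(u)\cap B_v=\emptyset$ by~\eqref{eq:reach}, and neither side
changes. Thus $y'$ is feasible for the new program.
\end{proof}

A pending center can always pay once it is satisfied.

\begin{lemma}\label{lem:settle}
Let $(A,P)$ be a valid state, and let $u\in P$ be satisfied. Then
$(A\cup\{u\},P\setminus\{u\})$ is valid.
\end{lemma}

\begin{proof}
The set $S$ does not change and $u$ is satisfied, so (a) and (b) are preserved.
Let $y$ be a solution given by~(c) for $(A,P)$. Vertex $u$ belongs to $S\cap R_u$
but not to~$A$, so (b) gives $|A\cap R_u|\le\ell_u-1$. Being pending, $u$ is
active, and therefore
\[
  y(N(u))\ \ge\ y(B_u)\ \ge\ \ell_u-|A\cap R_u|\ \ge\ 1 .
\]
Now (c) follows from Lemma~\ref{lem:pay}.
\end{proof}

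\subsection{Extreme points}

It remains to make progress when all unsatisfied vertices are centers already.
The following lemma is the heart of the argument. Its proof moves the fractional
opening of the non-centers to distinct pending centers. This is possible because
the pending centers have not yet absorbed any opening.

\begin{lemma}\label{lem:extreme}
Let $(A,P)$ be a state in which $P$ is nonempty and is exactly the set of
unsatisfied vertices. Let $y$ be an extreme point of the feasible region of
$\LP(A,P)$. Then $y(N(u))\ge1$ for some $u\notin S$.
\end{lemma}

\begin{proof}
Assume, for a contradiction, that
\begin{equation}\label{eq:light}
  y(N(u))<1\qquad\text{for every } u\in V\setminus S .
\end{equation}
Let $Q=\{u\in V\setminus S: y_u>0\}$. The support of $y$ is contained in
$P\cup Q$, and~\eqref{eq:light} gives $0<y_u<1$ for every $u$ in~$Q$.

We first find an injection $\pi:Q\to P$ such that $\pi(u)\in N(u)$ for all~$u$.
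There is nothing to do if $Q$ is empty. Otherwise, let $M$ be the matrix with
rows indexed by $P$ and columns indexed by $Q$, where $M_{vu}=1$ if $u\in B_v$,
and $M_{vu}=0$ if not. Suppose that $Mz=0$ for some $z\ne0$, and extend $z$ by
zeros to~$V$. The active vertices are exactly those of~$P$, so adding a multiple
of $z$ to $y$ leaves the left-hand side of every covering constraint unchanged.
Hence $y+\varepsilon z$ and $y-\varepsilon z$ are both feasible for small
$\varepsilon>0$, which is impossible at an extreme point.
The columns of $M$ are thus linearly independent, and $M$ has a nonsingular
$|Q|\times|Q|$ submatrix. A nonzero term in the expansion of its determinant gives
an injection $\pi:Q\to P$ with $u\in B_{\pi(u)}\subseteq N(\pi(u))$ for all~$u$.
As $G$ is undirected, $\pi(u)\in N(u)$.

For each $p$ in $P$, define
\[
  m_p=\begin{cases}
        y_p+y_u & \text{if } p=\pi(u) \text{ for some } u\in Q,\\
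        y_p     & \text{otherwise.}
      \end{cases}
\]
In the first case, $p$ and $u$ are distinct elements of $N(u)$, so $m_p<1$
by~\eqref{eq:light}. In the second case, $m_p\le1$ by the upper bound in the
program.

Now take any $v$ in $P$. Each $p$ in $P\cap B_v$ lies in $P\cap R_v$. For each
$u$ in $Q\cap B_v$, we have $\pi(u)\in N(u)\subseteq R_v$, so $\pi(u)$ also lies
in $P\cap R_v$. Using the constraint of $v$ and the injectivity of~$\pi$, we get
\[
  \ell_v-|A\cap R_v|\ \le\ y(B_v)\ =\ y(P\cap B_v)+y(Q\cap B_v)
  \ \le \sum_{p\in P\cap R_v} m_p\ \le\ |P\cap R_v| .
\]
It follows that $|S\cap R_v|\ge\ell_v$. But $v$ is unsatisfied, a contradiction.
\end{proof}

This gives the third operation.

\begin{lemma}\label{lem:buy}
Let $(A,P)$ be a valid state in which $P$ is nonempty and is exactly the set of
unsatisfied vertices. Let $y$ be an optimal solution of $\LP(A,P)$, and let
$u\notin S$ be such that $y(N(u))\ge1$. Then $(A\cup\{u\},P)$ is valid.
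\end{lemma}

\begin{proof}
Since $u\notin P$, vertex $u$ is satisfied, so (a) holds. Each $v$ in $P$ had at
most $\ell_v-1$ centers in its reach and gains at most one, so (b) holds. As $y$
is optimal and $(A,P)$ is valid, we have $y(V)\le k-|A|$, and
Lemma~\ref{lem:pay} gives~(c).
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg:main} applies the three operations, always settling the debt
of a satisfied center before it opens a new one.

\medskip
\begin{algorithm}[H]
  \caption{rounding with centers opened on credit.}
  \label{alg:main}
  \SetKwInOut{Input}{Input}
  \SetAlgoNoLine
  \DontPrintSemicolon
  \BlankLine
  \Input{covering instance $(G,B,\ell,k)$}
  \BlankLine
  \lIf{program~\eqref{eq:lp} has no feasible solution of value at most $k$}
      {\Return \failure}
  $A\gets\emptyset$, \ $P\gets\emptyset$\;
  \While{some vertex is active}{
    \uIf{some $u\in P$ is satisfied}{
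      move $u$ from $P$ to $A$\label{lin:settle}\;
    }
    \uElseIf{some $u\notin A\cup P$ is unsatisfied}{
      add $u$ to $P$\label{lin:credit}\;
    }
    \Else{
      $y\gets$ an optimal extreme point of $\LP(A,P)$\label{lin:solve}\;
      choose $u\notin A\cup P$ with $y(N(u))\ge1$, and add $u$ to $A$\label{lin:buy}\;
    }
  }
  \Return $A$\;
\end{algorithm}
\medskip

\begin{theorem}\label{thm:cover}
Algorithm~\ref{alg:main} runs in polynomial time. If program~\eqref{eq:lp} has a
feasible solution of value at most~$k$, and in particular if an exact solution
exists, then the algorithm returns a relaxed solution.
\end{theorem}

\begin{proof}
Assume that the algorithm does not return \failure. Then
$(\emptyset,\emptyset)$ is valid. We show that each iteration can be carried out
and preserves validity. For Lines~\ref{lin:settle} and~\ref{lin:credit}, this is
the content of Lemmas~\ref{lem:settle} and~\ref{lem:credit}.

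Suppose that Line~\ref{lin:solve} is reached. Both tests have failed, so every
vertex of $P$ is unsatisfied, and every vertex outside $A\cup P$ is satisfied. The
vertices of $A$ are satisfied by~(a). Thus $P$ is exactly the set of unsatisfied
vertices, and it is nonempty because some vertex is active. The feasible region of
$\LP(A,P)$ is bounded, and is nonempty by~(c), so it has an optimal extreme point.
Lemma~\ref{lem:extreme} provides the vertex required in Line~\ref{lin:buy}, and
Lemma~\ref{lem:buy} shows that the new state is valid.

Every iteration increases $2|A|+|P|$, so there are at most $2|V|$ iterations.
Each one computes at most one optimal extreme point of a program with $O(|V|)$
constraints, coefficients in $\{0,1\}$, and integer right-hand sides. This takes
polynomial time.

When the loop ends, no vertex is active. Hence $P=\emptyset$, and
$|A\cap R_v|\ge\ell_v$ for every~$v$. Finally, condition~(c) gives
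$k-|A|\ge0$.
\end{proof}

Together with the reduction of Section~\ref{sec:reduction}, this proves our main
result.

\begin{theorem}\label{thm:main}
There is a deterministic $2$-approximation for the fault-tolerant $k$-center with
individual requirements. In particular, there is one for the
$\alpha$-fault-tolerant $k$-center with $\alpha$ given in the input.
\end{theorem}

Taking $B_v=N(v)$, $\ell_v=\lfloor y(N(v))\rfloor$ and $k=y(V)$ in
Theorem~\ref{thm:cover}, we also obtain a general rounding statement.

\begin{corollary}
Given a graph $G=(V,E)$ and a rational vector $y\in[0,1]^V$, one can find in
polynomial time a set $S\subseteq V$ with $|S|\le y(V)$ and
$|S\cap N^2(v)|\ge\lfloor y(N(v))\rfloor$ for every $v$ in~$V$.
\end{corollary}

\section{Weighted fault-tolerant $k$-center}
\label{sec:weighted}

With weights, different clients have balls of different radii.
Algorithm~\ref{alg:main} needs no change.

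\begin{theorem}\label{thm:weighted}
There is a $(1+\rho)$-approximation for the weighted fault-tolerant $k$-center
with individual requirements, where $\rho$ is the spread of the instance.
\end{theorem}

\begin{proof}
For a threshold $\tau\ge0$, let $B_v=\{u\in V: w_v\,d(v,u)\le\tau\}$ if $v$ is a
client, and $B_v=\{v\}$ otherwise. Let $G$ be the graph that joins each $v$ to all
other points of~$B_v$. This defines a covering instance, which has an exact
solution when $\tau=\OPT$.

Let $w_{\min}$ be the smallest weight of a client. The ends of any edge of $G$ are
at distance at most $\tau/w_{\min}$. So, for a client $v$ and a point $u$
in~$R_v$,
\[
  w_v\,d(v,u)\ \le\ w_v\Bigl(\frac{\tau}{w_v}+\frac{\tau}{w_{\min}}\Bigr)
  \ \le\ (1+\rho)\,\tau .
\]
A relaxed solution, padded to size $k$, therefore costs at most $(1+\rho)\tau$.
We run Algorithm~\ref{alg:main} for every $\tau$ of the form $w_v\,d(v,u)$, and
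keep the best solution. One of these values is $\OPT$, so
Theorem~\ref{thm:cover} completes the proof.
\end{proof}

\section{The $k$-supplier}
\label{sec:supplier}

In the fault-tolerant $k$-supplier, the metric space contains a set $\mathcal C$
of clients, each with a requirement $\ell_v\ge1$, and a set $\mathcal F$ of at
least $k$ facility locations. The centers must be distinct elements
of~$\mathcal F$, and the cost is defined as before, without weights. This problem
has a $3$-approximation~\cite[Section~2]{ChakrabartyCS23}, and no better factor is
possible unless $\PP=\NP$~\cite{HochbaumS86}.

Our algorithm does better when each client has a location of its own nearby. Let
$\Delta$ be the least number for which there is an injection
$\sigma:\mathcal C\to\mathcal F$ with $d(v,\sigma(v))\le\Delta$ for all~$v$, and
let $\Delta=\infty$ if $|\mathcal C|>|\mathcal F|$. Both $\Delta$ and $\sigma$ can
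be computed by bipartite matching. One location per client is enough, however
large the requirements are.

\begin{theorem}\label{thm:supplier}
For the fault-tolerant $k$-supplier, a solution of cost at most
$2\,\OPT+\min\{\Delta,\OPT\}$ can be found in polynomial time.
\end{theorem}

\begin{proof}
For each client--location distance $\tau$ with $\tau\ge\Delta$, we build a
covering instance on the vertex set~$\mathcal F$. For a client~$v$, vertex
$\sigma(v)$ receives the requirement $\ell_v$ and the ball
$\{u\in\mathcal F: d(v,u)\le\tau\}$, which contains~$\sigma(v)$. Every other vertex
$u$ receives requirement~$0$ and the ball~$\{u\}$. Each vertex is joined to the
other elements of its ball.

The ends of an edge are at distance at most $\tau+\Delta$, so the reach of
$\sigma(v)$ lies within distance $2\tau+\Delta$ of~$v$. If $\Delta\le\OPT$, then
$\tau=\OPT$ is among the values tried, and its instance has an exact solution.
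Theorem~\ref{thm:cover} then yields a solution of cost at most $2\,\OPT+\Delta$.
We also run the $3$-approximation, and return the best solution found.
\end{proof}

\section{Complexity results}
\label{sec:complex}

The lower bound of Hsu and Nemhauser~\cite{HsuN79} carries over to any number of
failures. We include the short argument, which shows that
Theorem~\ref{thm:main} is optimal for each~$\alpha$.

\begin{theorem}\label{thm:hard2}
For every fixed $\alpha\ge0$, it is NP-hard to approximate the
$\alpha$-fault-tolerant $k$-center within a factor smaller than~$2$.
\end{theorem}

\begin{proof}
Let $(H,q)$ be an instance of the dominating set problem, with
$1\le q\le|V(H)|$. Add $\alpha$ new vertices, each adjacent to all other vertices.
Put adjacent vertices at distance~$1$ and all other pairs at distance~$2$, and let
$k=q+\alpha$.

A dominating set of $H$ of size $q$, together with the new vertices, has cost at
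most~$1$. Conversely, a solution of cost smaller than~$2$ has $\alpha+1$ centers
in every closed neighborhood. Delete $\alpha$ of its centers, among them all those
that are new vertices. The remaining $q$ centers lie in $H$ and dominate it.
\end{proof}

For the weighted problem, we reduce from \emph{label cover}. An instance consists
of a bipartite graph $(X\cup Y,E)$ with $E\neq\emptyset$, an alphabet~$\Sigma$,
and a map $p_e:\Sigma\to\Sigma$ for each edge~$e$. A labeling
$\lambda:X\cup Y\to\Sigma$ \emph{satisfies} an edge $e=xy$, with $x\in X$ and
$y\in Y$, if $p_e(\lambda(x))=\lambda(y)$. We use the following consequence of the
PCP theorem and parallel repetition.

\begin{lemma}[\cite{AroraLMSS98,Raz98}]\label{lem:labelcover}
For every $\eta>0$, there is an alphabet $\Sigma$ of constant size for which it is
NP-hard to distinguish instances in which some labeling satisfies all edges from
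instances in which no labeling satisfies more than $\eta|E|$ edges.
\end{lemma}

The reduction checks each edge with one point per subset of the alphabet, an idea
familiar from the hardness of set cover~\cite{LundY94}. The weights are chosen so
that these points are useless as centers.

\begin{theorem}\label{thm:hardweighted}
Fix an integer $\alpha\ge2$ and a rational $\rho$ with $1\le\rho\le\sqrt2$. For the
weighted fault-tolerant $k$-center, it is NP-hard to distinguish $\OPT\le1$ from
$\OPT\ge1+\rho$ in each of the following cases:
\begin{enumerate}[(i)]
  \item all requirements equal $\alpha+1$, and all weights belong to
        $\{1,1/\rho,1/2\}$;
  \item all requirements belong to $\{0,\alpha+1\}$, and the spread is $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell=\alpha+1\ge3$, and take an instance from Lemma~\ref{lem:labelcover} with
$\eta=1/(2\ell^2)$. We build a graph with edge lengths and three kinds of
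vertices:
\begin{itemize}
  \item for each $z\in X\cup Y$, a \emph{hub} $h_z$;
  \item for each $z\in X\cup Y$, $a\in\Sigma$ and $i\in\{1,\dots,\ell\}$, a
        \emph{site} $s_{z,a,i}$, joined to $h_z$ by an edge of length~$1$;
  \item for each $e=xy$ in $E$ and each $T\subseteq\Sigma$, a \emph{test}
        $t_{e,T}$, joined by edges of length $\rho$ to all sites $s_{x,a,i}$ with
        $p_e(a)\in T$, and to all sites $s_{y,b,i}$ with $b\notin T$.
\end{itemize}
The distance between two vertices is the minimum of $4$ and their shortest-path
distance. Hubs have weight~$1$, tests have weight~$1/\rho$, and both have
requirement~$\ell$. In case~(i), sites have weight $1/2$ and requirement~$\ell$.
In case~(ii), they have requirement~$0$. Let $k=\ell\,|X\cup Y|$. Since $\Sigma$
has constant size, the construction takes polynomial time.

First, suppose that a labeling $\lambda$ satisfies all edges. Open the sites
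$s_{z,\lambda(z),i}$ for all $z$ and~$i$. Each hub has $\ell$ centers at
distance~$1$, and each site has $\ell$ centers within distance~$2$. Consider a
test $t_{e,T}$ with $e=xy$. If $\lambda(y)=p_e(\lambda(x))$ belongs to~$T$, then
the test is adjacent to the $\ell$ open sites of~$x$. Otherwise, it is adjacent to
the $\ell$ open sites of~$y$. Hence $\OPT\le1$.

Second, suppose that no labeling satisfies more than $\eta|E|$ edges, and assume
that some set $S$ of $k$ centers has cost smaller than $1+\rho$. The only points at
distance smaller than $1+\rho$ from a hub $h_z$ are $h_z$ and the sites of~$z$.
These $|X\cup Y|$ groups are disjoint, and each must contain at least $\ell$
centers. So each group contains exactly $\ell$ centers, and no test is a center.

Let $\Lambda_z$ be the set of labels $a$ such that $s_{z,a,i}\in S$ for some~$i$.
Then $1\le|\Lambda_z|\le\ell$. Suppose that $p_e(\Lambda_x)$ meets $\Lambda_y$ for
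every edge $e=xy$. Choosing each $\lambda(z)$ uniformly and independently from
$\Lambda_z$ would then satisfy at least $|E|/\ell^2>\eta|E|$ edges in expectation,
which is impossible. So there is an edge $e=xy$ with
$p_e(\Lambda_x)\cap\Lambda_y=\emptyset$.

Consider the test $t=t_{e,T}$ with $T=\Lambda_y$. None of its neighbors is a
center. Every edge of our graph has exactly one end at a site, so a path from $t$
to an open site has at least three edges. A path from $t$ to a hub other than
$h_x$ and $h_y$ has at least four. The first edge of any such path has
length~$\rho$, and the others have length at least~$1$. Since $\rho+2<4$, the only
centers that can be at distance smaller than $\rho+2$ from $t$ are $h_x$
and~$h_y$. As $\ell\ge3$, the cost of $S$ is at least
\[
  \frac{1}{\rho}\,d_\ell(t,S)\ \ge\ 1+\frac{2}{\rho}\ \ge\ 1+\rho ,
\]
where the last step uses $\rho^2\le2$. This contradiction shows that
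$\OPT\ge1+\rho$.
\end{proof}

Case~(ii) matches Theorem~\ref{thm:weighted}. In case~(i), we may let $\rho$
approach~$\sqrt2$.

\begin{corollary}
Assume that $\PP\ne\NP$. For every $\rho$ in $[1,\sqrt2]$, the best approximation
factor for the weighted fault-tolerant $k$-center with individual requirements and
spread at most $\rho$ is exactly $1+\rho$. For every $\alpha\ge2$, the weighted
$\alpha$-fault-tolerant $k$-center has no approximation with a constant factor
smaller than $1+\sqrt2$.
\end{corollary}

\end{document}
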